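\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,fullpage}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\xp}{\mathring{\mathrm{ch}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that toroidal graphs are 3-dynamically 10-paintable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{$3$-dynamic coloring} of a graph, adjacent vertices have different
colors and the neighbors of each vertex $v$ use at least $\min\{3,d(v)\}$ colors.
Loeb, Mahoney, Reiniger, and Wise proved that ten colors suffice for toroidal
graphs, even for list coloring and paintability. We give a short proof that uses
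one reduction, one edge count, and no discharging. It applies equally to the
projective plane and the Klein bottle, and it gives a Heawood-type bound for all
other surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A proper coloring of a graph $G$ is called \emph{$r$-dynamic} when every
neighborhood $N_G(v)$ receives at least $\min\{r,d_G(v)\}$ colors. The notion is
due to Montgomery~\cite{montgomery}; see~\cite{survey} for a survey. We write
$\chi_r(G)$ for the least number of colors in such a coloring, and $\ch_r(G)$ for
the least $k$ such that one can be chosen from arbitrary lists of size $k$. Graphs
are finite and simple, while multigraphs may have loops and parallel edges.

The online form of list coloring comes from Schauz~\cite{schauz} and
Zhu~\cite{zhu}.

\begin{definition}
Place $k$ tokens on each vertex of $G$. In round $i$ of a game, Lister
\emph{marks} one or more uncolored vertices by taking a token from each, and
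Painter gives color $i$ to an independent set of marked vertices. The other marked
vertices are \emph{rejected}. Painter wins if every vertex is colored no later than
the round in which it loses its last token. If Painter can force a win, then $G$ is
\emph{$k$-paintable}. We write $\xp_r(G)$ for the least $k$ such that Painter can
force a win in which the final coloring is $r$-dynamic.
\end{definition}

Since Lister may mark according to fixed lists,
$\chi_r(G)\le\ch_r(G)\le\xp_r(G)$. Our purpose is to give a simple proof of the
following theorem.

\begin{theorem}[Loeb, Mahoney, Reiniger, and Wise~\cite{LMRW}]\label{thm:main}
Every graph $G$ that embeds in the torus satisfies
$\chi_3(G)\le\ch_3(G)\le\xp_3(G)\le10$.
\end{theorem}

The Petersen graph is toroidal and cubic and has diameter 2, so it needs all ten
colors. For planar graphs, Wei and Chen~\cite{WC} have since lowered the bound on
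$\chi_3$ to 9, as reported in~\cite{GU}. For the torus we know only the original
proof. It has ten reducibility lemmas, each with a strategy for Painter, followed
by nine discharging rules and a long case analysis.

Our approach is to find a 10-paintable supergraph of $G$ all of whose proper
colorings are 3-dynamic colorings of $G$. Kim, Lee, and Park~\cite{KLP} used planar
supergraphs in this way for 2-dynamic coloring. Two other ingredients are already
in~\cite{LMRW}. One is to add edges among the neighbors of a deleted vertex. The
other is to make a restored vertex supply a new color to each neighbor that is
short of colors, a rule also used in the greedy algorithm of Goetze and
Ueckerdt~\cite{GoU}.

What we change is the induction hypothesis. The added edges must be properly
colored, but they do not enlarge the neighborhoods in which three colors are
required. We can then replace \emph{any} vertex by a clique on up to three of its
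neighbors, and it remains only to find a vertex with at most nine conflicts. An
edge count provides one, except when the conflicts form a 10-regular graph, and
there Brooks' Theorem applies.

Section~\ref{sec:reduce} contains the reduction, and Section~\ref{sec:count}
contains the count. Together they prove Theorem~\ref{thm:main} for all graphs of
Euler genus at most 2. Here a graph has \emph{Euler genus at most $\eps$} if it
embeds in a closed surface with Euler characteristic at least $2-\eps$, so the
sphere, projective plane, torus, and Klein bottle are all covered. In
Section~\ref{sec:general} we read off a bound for other surfaces.

\begin{theorem}\label{thm:general}
If $\eps\ge1$ and $G$ has Euler genus at most $\eps$, then
$\xp_3(G)\le\frac12\left(11+\sqrt{41+40\eps}\,\right)$.
\end{theorem}

\section{Framework and Reducibility}\label{sec:reduce}

We use two facts about ordinary paintability. The first is standard.

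\begin{lemma}\label{lem:greedy}
If $K-v$ is $k$-paintable and $d_K(v)<k$, then $K$ is $k$-paintable.
\end{lemma}

\begin{proof}
Painter follows a winning strategy on $K-v$, and colors $v$ as soon as it is marked
in a round in which no neighbor of $v$ is being colored. Each neighbor causes at
most one rejection of $v$.
\end{proof}

The second is Brooks' Theorem for paintability. We need only an easy case, which is
proved directly in Remark~\ref{rem:brooks}.

\begin{theorem}[Hladk\'y, Kr\'al', and Schauz~\cite{HKS}]\label{thm:brooks}
A connected graph with maximum degree $\Delta$ is $\Delta$-paintable unless it is a
complete graph or an odd cycle.
\end{theorem}

In the next definition, $H$ records the edges added during the induction along with
those of $G$.

\begin{definition}
A \emph{pair} $(G,H)$ consists of a graph $H$ and a spanning subgraph $G$ of $H$.
Its Euler genus is that of $H$.
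\begin{itemize}
\item A \emph{certificate} for $(G,H)$ is a graph $K\supseteq H$ on the same vertex
set such that, for every vertex $w$, the set $N_G(w)$ contains a clique of $K$ of
size $\min\{3,d_G(w)\}$.
\item The \emph{conflict graph} of $(G,H)$ is obtained from $H$ by making $N_G(w)$
a clique for every vertex $w$ with $d_G(w)\le3$.
\end{itemize}
\end{definition}

A certificate need not embed in the same surface as $H$. Every proper coloring of a
certificate is a 3-dynamic coloring of $G$. Hence if $(G,G)$ has a $k$-paintable
certificate, then $\xp_3(G)\le k$.

\begin{lemma}\label{lem:reduce}
Among pairs of Euler genus at most $\eps$ that have no $k$-paintable certificate,
let $(G,H)$ have the fewest vertices. Then its conflict graph $C$ satisfies
$\delta(C)\ge k$.
\end{lemma}

\begin{proof}
Suppose that $d_C(v)<k$. Choose $S\subseteq N_G(v)$ with $|S|=\min\{3,d_G(v)\}$,
and form $H'$ from $H-v$ by making $S$ a clique. Since $|S|\le3$, the new edges can
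be drawn without crossings alongside the old edges from $v$ to $S$. Thus $H'$ has
Euler genus at most $\eps$, and by minimality $(G-v,H')$ has a $k$-paintable
certificate $K'$. Form $K$ from $K'$ by adding $v$ with neighborhood $N_C(v)$. Then
$H\subseteq K$, and $K$ is $k$-paintable by Lemma~\ref{lem:greedy}.

We find the required clique for each vertex $w$. If $w=v$, take $S$. If
$w\in N_G(v)$ and $d_G(w)\le3$, then $N_G(w)-v$ is a clique of $K'$ contained in
$N_C(v)$, so $N_G(w)$ is a clique of $K$. For any other $w$, deleting $v$ does not
change $\min\{3,d_G(w)\}$, so the clique given by $K'$ suffices. Hence $K$ is a
certificate for $(G,H)$, a contradiction.
\end{proof}

\section{Counting for Toroidal Graphs}\label{sec:count}

Let $(G,H)$ be a pair with $n\ge3$ vertices, Euler genus at most $\eps$, and
conflict graph $C$.

We first extend $H$ to a triangulation on the same vertex set. Add edges inside
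faces to make the graph connected, and take a 2-cell embedding of it in a surface
with Euler characteristic at least $2-\eps$ (see~\cite{MT}). Every facial walk has
length at least 3, so adding diagonals produces a connected multigraph
$T\supseteq H$ in which every face has three sides. By Euler's formula,
\begin{equation}\label{eq:euler}
|E(T)|\le3(n-2+\eps)\qquad\text{and}\qquad |F(T)|\le2(n-2+\eps).
\end{equation}
Call the edges of $G$ \emph{red} and all other edges of $T$ \emph{blue}. A face, or
a corner of a face, is \emph{mixed} if it has both a red side and a blue side.

When $d_G(w)\ge1$, the red edges cut a small disk around $w$ into $d_G(w)$ sectors,
which we call the \emph{angles} at $w$. An angle between $wa$ and $wb$ has
\emph{ends} $a$ and $b$, where $a=b$ if $d_G(w)=1$. An angle is \emph{open} if it
contains an end of a blue edge, and \emph{closed} otherwise
(Figure~\ref{fig:angles}). A closed angle is a corner of a face, and the third side
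of that face joins its ends. For each open angle, add to $T$ a new edge joining its
ends, called its \emph{chord}. Let $M$ be the resulting multigraph, which we do not
regard as embedded.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (120:1.8)--(60:1.8);
\draw[red,line width=2pt] (120:1.8)--(0,0)--(60:1.8);
\fill (0,0) circle (2pt) node[below]{$w$};
\fill (120:1.8) circle (2pt) node[left]{$a$};
\fill (60:1.8) circle (2pt) node[right]{$b$};
\begin{scope}[xshift=5.5cm]
\draw[gray] (155:1.8)--(112:1.8)--(68:1.8)--(25:1.8);
\draw[blue] (112:1.8)--(0,0)--(68:1.8);
\draw[red,line width=2pt] (155:1.8)--(0,0)--(25:1.8);
\draw[dashed] (155:1.8)--(25:1.8);
\fill (0,0) circle (2pt) node[below]{$w$};
\fill (155:1.8) circle (2pt) node[left]{$a$};
\fill (25:1.8) circle (2pt) node[right]{$b$};
\fill (112:1.8) circle (2pt);
\fill (68:1.8) circle (2pt);
\node at (133:.6) {$*$};
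\node at (47:.6) {$*$};
\end{scope}
\end{tikzpicture}
\caption{A closed angle, and an open angle with its chord (dashed) and its two
mixed corners (starred). Thick edges are red.}
\label{fig:angles}
\end{figure}

\begin{lemma}\label{lem:count}
We have $C\subseteq M$, and the number of chords equals the number of mixed faces.
Consequently
\begin{equation}\label{eq:count}
|E(C)|\le|E(M)|\le|E(T)|+|F(T)|\le5(n-2+\eps).
\end{equation}
\end{lemma}

\begin{proof}
If $d_G(w)\le3$, then any two vertices of $N_G(w)$ are the ends of an angle at $w$,
so they are joined by an edge of $T$ or by the chord of that angle. Thus
$C\subseteq M$. Each open angle contains exactly two mixed corners, its first and
its last, and every mixed corner arises in this way. Each mixed face also has
exactly two mixed corners. Hence there are as many open angles as mixed faces, and
\eqref{eq:count} follows from \eqref{eq:euler}.
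\end{proof}

For the plane and the projective plane, \eqref{eq:count} gives $\delta(C)\le9$, and
Lemma~\ref{lem:reduce} already shows that ten colors suffice. For the torus we must
look at the case of equality.

\begin{lemma}\label{lem:equality}
If $\eps=2$ and $\delta(C)\ge10$, then $\Delta(G)\le3$, and $C$ is a connected
$10$-regular graph other than $K_{11}$.
\end{lemma}

\begin{proof}
Since $|E(C)|\ge5n$, equality holds throughout \eqref{eq:count}. Therefore:
\begin{enumerate}
\item[(a)] $M=C$, and this graph is simple, connected, and 10-regular;
\item[(b)] every face of $T$ is mixed;
\item[(c)] there is no open angle at a vertex $v$ with $d_G(v)\ge4$, because the
chord of such an angle was not needed to obtain $C\subseteq M$.
\end{enumerate}

\smallskip
\textbf{Step 1:} $\Delta(G)\le3$.\\
Suppose that $d_G(v)\ge4$. By (c), all edges of $T$ at $v$ are red, so by (b) each
face at $v$ has a blue side opposite $v$. Hence for each $w\in N_G(v)$, the angles
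at $w$ on both sides of $wv$ are open. They are different angles, since $M$ has no
loop. Their two chords and $wv$ are three edges of $M$ at $v$. Thus
$d_M(v)\ge3d_G(v)\ge12$, contrary to (a).

\smallskip
\textbf{Step 2:} $G$ has no vertex of degree 2, no 3-cycle, and no 4-cycle.\\
By Step 1, any two red edges at a vertex bound an angle. Since $M$ is simple, an
angle is closed whenever it has the same ends as a red edge or as another angle.

If $d_G(v)=2$, then both angles at $v$ are closed. So $v$ lies on two edges of $T$
and at most four chords, contrary to (a). A red 3-cycle has a closed angle and
therefore bounds a face, contrary to (b). In a red 4-cycle $wxyz$, opposite angles
have the same ends, so $wxy$, $wzy$, and $xwz$ are faces. These three faces
surround $w$, so $N_T(w)=\{x,y,z\}$. Since $d_G(w)\ne2$, the edge $wy$ is red, and
we again have a red 3-cycle.

\smallskip
\textbf{Step 3:} $n\ne11$.\\
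If $n=11$, then some vertex $v$ has even degree in $G$, and $d_G(v)=0$ by Steps 1
and 2. No chord ends at $v$, so $v$ is joined to all ten other vertices by blue
edges. By (b), the sides opposite $v$ in the faces at $v$ form a red cycle
$u_0u_1\cdots u_9$. Each $u_i$ lies on exactly one further red edge, and by Step 2
its ends are at distance 4 or 5 along the cycle.

We finish as in the usual proof that the Petersen graph is not Hamiltonian. These
distances are not all 5, or else $u_0u_1u_6u_5$ is a red 4-cycle. So we may assume
that $u_0u_4$ is red. The further red edge at $u_5$ then leads to $u_1$ or $u_9$,
and $u_0u_4u_5u_1$ or $u_0u_4u_5u_9$ is a red 4-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every pair of Euler genus at most 2 has a 10-paintable
certificate. Let $(G,H)$ be a counterexample with the fewest vertices, and let $C$
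be its conflict graph. By Lemma~\ref{lem:reduce}, $\delta(C)\ge10$. By
Lemma~\ref{lem:equality}, $\Delta(G)\le3$, so $C$ is itself a certificate. By the
same lemma and Theorem~\ref{thm:brooks}, $C$ is 10-paintable, a contradiction.
\end{proof}

\begin{rem}\label{rem:brooks}
For completeness, we prove the case of Theorem~\ref{thm:brooks} just used, by the
standard method (see~\cite{CR}). Let $Q$ be a maximal clique of $C$ containing the
vertices of a face of $T$. Since $C$ is not complete, moving from face to adjacent
face leads to a face $abx$ with $a,b\in Q$ and $x\notin Q$. Some $y\in Q$ is not
adjacent to $x$, so $D=\{a,b,x,y\}$ induces $K_4$ minus the edge $xy$.

Order the vertices outside $D$ by nonincreasing distance from $D$ in $C$, so that
each has at most nine earlier neighbors. In every round Painter treats these
vertices first, greedily in this order, and rejects each at most nine times in all.
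A vertex of $D$ is blocked at most once by each neighbor outside $D$. It therefore
suffices to win on $D$ with three tokens on each of $a,b$ and two on each of $x,y$.

Consider the first round of that game. If $x$ and $y$ are both marked, color both
and order the rest as $a,b$. Otherwise, say $y$ is unmarked. If one of $a,b$ is
marked, say $a$, color it and order the rest as $x,b,y$. If only $x$ is marked,
color it and order the rest as $y,a,b$. In each case, every remaining vertex has
more tokens than earlier neighbors, so greedy play wins.
\end{rem}

\section{Bounds for Other Surfaces}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k=\left\lfloor\frac12\left(11+\sqrt{41+40\eps}\,\right)\right\rfloor$. Then
$k\ge10$, and $k+1$ exceeds the larger root of $t(t-11)=10(\eps-2)$. Suppose that
some pair of Euler genus at most $\eps$ has no $k$-paintable certificate, and take
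one with the least number $n$ of vertices. By Lemma~\ref{lem:reduce}, its conflict
graph has minimum degree at least $k$. Hence $n\ge k+1$, and \eqref{eq:count} gives
$kn\le10(n-2+\eps)$. Thus $(k+1)(k-10)\le n(k-10)\le10(\eps-2)$, contrary to the
choice of $k$.
\end{proof}

\section{Concluding Remarks}

The Petersen graph also embeds in the projective plane and the Klein bottle, so the
bound 10 is sharp on those surfaces too.

In the plane and the projective plane, the reduction in Lemma~\ref{lem:reduce} is
always available with $k=10$, so it builds a 9-degenerate certificate. On the torus
our construction may stop at a 10-regular conflict graph, although there is much
freedom in the choice of $v$ and $S$.

\begin{question}
Does $(G,G)$ have a $9$-degenerate certificate for every toroidal graph $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{survey}
Y.~Chen, S.~Fan, H.-J.~Lai, and M.~Xu, \emph{Graph $r$-hued colorings---a survey},
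Discrete Appl. Math. \textbf{321} (2022), 24--48.

\bibitem{CR}
D.~W.~Cranston and L.~Rabern, \emph{Brooks' Theorem and beyond}, J. Graph Theory
\textbf{80} (2015), 199--225; arXiv:1403.0479.

\bibitem{GoU}
M.~Goetze and T.~Ueckerdt, \emph{The $r$-dynamic chromatic number is bounded in the
strong 2-coloring number}, arXiv:2501.13617 (2025).

\bibitem{GU}
J.~Guti\'errez and G.~Ugarte, \emph{On dynamic colorings of planar graphs},
arXiv:2612.15099 (2026).

\bibitem{HKS}
J.~Hladk\'y, D.~Kr\'al', and U.~Schauz, \emph{Brooks' Theorem via the Alon--Tarsi
Theorem}, Discrete Math. \textbf{310} (2010), 3426--3428; see Corollary~6 of
arXiv:0905.3475.

\bibitem{KLP}
S.-J.~Kim, S.~J.~Lee, and W.-J.~Park, \emph{Dynamic coloring and list dynamic
coloring of planar graphs}, Discrete Appl. Math. \textbf{161} (2013), 2207--2212.

\bibitem{LMRW}
S.~Loeb, T.~Mahoney, B.~Reiniger, and J.~Wise, \emph{Dynamic coloring parameters
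for graphs with given genus}, Discrete Appl. Math. \textbf{235} (2018), 129--141;
arXiv:1511.03983.

\bibitem{MT}
B.~Mohar and C.~Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University
Press, Baltimore, 2001.

\bibitem{montgomery}
B.~Montgomery, \emph{Dynamic coloring of graphs}, Ph.D. thesis, West Virginia
University, 2001.

\bibitem{schauz}
U.~Schauz, \emph{Mr.~Paint and Mrs.~Correct}, Electron. J. Combin. \textbf{16}
(2009), R77.

\bibitem{WC}
W.~Wei and M.~Chen, \emph{List 3-dynamic colorings of planar graphs}, Discrete
Appl. Math. \textbf{381} (2026), 349--357.

\bibitem{zhu}
X.~Zhu, \emph{On-line list colouring of graphs}, Electron. J. Combin. \textbf{16}
(2009), R127.

\end{thebibliography}

\end{document}
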